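\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Cris}{\mathrm{Cris}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\PH}{\mathrm{PH}_1}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
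\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}

\title{Syntactic presentations for crystalline toposes without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Hutzler proved that the big crystalline topos of a scheme $X$ over a PD scheme $S$ classifies the theory of local PD thickenings, under finiteness hypotheses on $X$ and $S$. We remove these hypotheses for every $X$ without points of characteristic zero, which covers the usual range of crystalline cohomology, and we weaken them in the presence of such points. The classifying topos consists of the limit-preserving sheaves on the big crystalline site. It is Hutzler's topos under his hypotheses, and away from characteristic zero it computes crystalline cohomology.

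We also determine when a site of PD thickenings suffices to define it. For noetherian $X$ of characteristic $p$ over an $F$-finite base, this happens exactly when $\Omega_{X/S}$ is coherent.

Finally, we show that the restriction on the characteristic cannot be dropped. Whenever the base allows points of characteristic zero, there is an $X$ whose theory is not classified by any crystalline topos. For countable rings, the theorem is independent of ZFC, relative to a weakly compact cardinal.

\tableofcontents

\section{Introduction}

The big Zariski topos of $\Spec K$ classifies local $K$-algebras, whatever the ring $K$ is \cite{Hakim}. Wraith \cite{Wraith} expected such a syntactic presentation for crystalline toposes too, and Hutzler found one \cite[Theorems 5.7.4 and 5.8.3]{H}. Let $S$ be a PD scheme, let $S_0$ be the closed subscheme defined by its PD ideal, and let $X$ be a scheme over $S_0$. Hutzler's theory $\TT_{X/S}$ describes a local ring $A$ over $S$ with a nil PD ideal $J$ and an $A/J$-valued point of $X$. He shows that it is classified by the topos of Zariski sheaves on the PD thickenings locally of finite PD presentation over $S$. For this, $X$ has to be locally of finite presentation over $S_0$, and the PD ideal of $S$ has to be locally finitely PD-generated. The second hypothesis can be dropped in nonzero characteristic \cite[Remark 5.7.6]{H}. We know of no later improvement.

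The first hypothesis excludes most perfect schemes, spectra of power series rings, and even generic points of curves. It cannot simply be omitted: for $X=\Spec\FF_p(t)$ over $\FF_p$, the only object of the site is the empty scheme. We therefore move the finiteness condition from the thickenings to the sheaves. We allow all PD thickenings, and let $(X/S)_\fin$ be the category of those sheaves which turn cofiltered limits of affine thickenings into colimits.

Our first goal, reached in Section \ref{sec-main}, is to show that $(X/S)_\fin$ is a topos classifying $\TT_{X/S}$ \emph{for every $S$ and every $X$ without points of characteristic zero} (see Theorem \ref{thm-main}). It then has the cohomology of the usual big crystalline topos (see Theorem \ref{thm-cohomology}). The classification holds more generally for what we call tame schemes. These include all of Hutzler's cases, as well as $\Spec\mathbb{C}$ over $\QQ$.

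Our second goal, in Section \ref{sec-sites}, is to find out when the theorem holds in its original form, for the topos of all sheaves on some class of PD thickenings. For tame $X/S$ we give a necessary and sufficient condition (see Theorem \ref{thm-criterion} and Proposition \ref{prop-lifts}). It holds for all $F$-finite schemes in characteristic $p$, and it forces $\Omega_{X/S}$ to be of finite type (see Theorem \ref{thm-differentials}). Already for $\Spec\FF_p[x_0,x_1,\dots]$, then, no choice of site works.

One would like a theorem with no hypothesis at all. Section \ref{sec-limits} shows that there is none, and determines the bases $S$ over which the classification holds for all $X$. The situation is as follows.

\begin{center}
\begin{tabular}{lll}
\toprule
Assumption on $X/S$ & $(X/S)_\fin$ classifies $\TT_{X/S}$ & Reference\\
\midrule
No points of characteristic zero & always & Theorem \ref{thm-main}\\
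Tame & always & Theorem \ref{thm-main}\\
Locally given by countable rings & independent of ZFC & Theorem \ref{thm-countable}\\
None & not always & Theorem \ref{thm-bases}\\
\bottomrule
\end{tabular}
\end{center}

The independence is relative to a weakly compact cardinal. We do not give a criterion for individual schemes that are not tame.

The idea of describing a classifying topos by functors on models that preserve filtered colimits is due to Makkai \cite{Makkai}. His results give such a description for every regular theory, as Forssell made explicit \cite[Theorem 2.2.1]{Forssell}; see also Di Liberti's Scott toposes \cite{DiLiberti}. If a nonzero integer vanishes on $S$, the affine theory without the locality axiom is regular, and Makkai's theorem could replace Section \ref{sec-finite}. In general the nil axiom is an infinite disjunction. It calls for a different argument, and it causes all the failures in Section \ref{sec-limits}.

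\section{Finitary sheaves}

\subsection{Background on PD thickenings}

We follow the conventions of \cite{H}. In particular, toposes are Grothendieck toposes, and PD thickenings are defined by nil ideals, in any characteristic. For a PD ring $D$, we write $D\langle u\rangle[v]$ for the PD algebra freely generated by elements $u_i$ of the PD ideal and arbitrary elements $v_j$. A bar denotes the PD saturation of an ideal. PD rings over $D$ form a locally finitely presentable category, whose compact objects are the algebras
\begin{equation}\label{eq-fp}
 D\langle u\rangle[v]/\overline{(r)}
\end{equation}
with $u$, $v$ and $r$ finite tuples \cite[Lemma 5.6.1]{H}. We use the following variant of \cite[Lemma 5.7.2]{H}.

\begin{lemma}\label{lem-nil}
If a PD ideal $J\subseteq A$ is PD-generated by elements that are nilpotent in $A\otimes\QQ$, then $J$ is nil.
\end{lemma}

\begin{proof}
In $A\otimes\QQ$ we have $\gamma_n(a)=a^n/n!$, so every $a\in J$ is nilpotent there. Thus $ma^k=0$ for some $m,k\geq1$, and $a^{k+m}=m!\,a^k\gamma_m(a)=0$.
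\end{proof}

Let $\Cris(X/S)$ be the category of all PD thickenings $T$ over $S$ whose closed subscheme is equipped with an $S$-morphism to $X$. It carries the Zariski topology and a structure sheaf $\cO$ with PD ideal $\cJ$. A class $\cC$ of its objects is \emph{admissible} if it is closed under open subschemes and has a small dense subset. We then write $(X/S)_\cC$ for the topos of sheaves on $\cC$. These are the big crystalline toposes of \cite[Section 5.4]{H}.

Suppose that $S=\Spec K$ and $X=\Spec R$. Let $\TT^0$ be the theory of a PD ring $A$ over $K$ with nil PD ideal $J$ and a $K$-algebra homomorphism $\rho:R\to A/J$. Then $\TT_{X/S}=\TT^0+(\loc)$, where $(\loc)$ says that $A$ is local. We write $\cM$ for the category of models of $\TT^0$ in $\Set$, and call its objects \emph{thickenings}. It is dual to the category of affine objects of $\Cris(X/S)$. A \emph{lift} of $r\in R$ is an element of $A$ which maps to $\rho(r)$.

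For general $X$ and $S$, a model of $\TT_{X/S}$ in a topos $\mathcal E$ consists of a local ring $A$ with a nil PD ideal $J$, a morphism of locally ringed toposes $(\mathcal E,A)\to S$ respecting the PD structures, and a morphism $(\mathcal E,A/J)\to X$ over $S$. This is a geometric theory: a morphism to a scheme is described by a proposition symbol $p_V$ for each open $V$ and, for each section over $V$, a constant defined where $p_V$ holds. Axioms in terms of an affine cover are listed in \cite[Theorem 5.8.3]{H}. For an affine open $X'$ over an affine open $S'$, adding the axiom $p_{X'}$ gives $\TT_{X'/S'}$ up to Morita equivalence.

When we say that a category of sheaves on PD thickenings \emph{classifies} $\TT_{X/S}$, we mean that it is a topos in which the structure sheaf is a universal model.

\subsection{Definition of the finitary crystalline topos}

\begin{definition}
A presheaf $F$ on the affine objects of $\Cris(X/S)$ is \emph{finitary} if $F(\lim T_i)=\colim F(T_i)$ for every cofiltered diagram of affine objects. We write $(X/S)_\fin$ for the category of finitary Zariski sheaves on $\Cris(X/S)$.
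\end{definition}

This is the familiar condition of being limit preserving, or locally of finite presentation. The site is large, so we form sheaves in a larger universe and require their sets of sections to be small. The sheaves $\cO$, $\cJ$ and $\cO/\cJ$ are finitary. So is every crystal in quasi-coherent modules, since its transition maps are base changes.

\begin{lemma}\label{lem-finitary}
\leavevmode
\begin{enumerate}
\item The sheafification $aF$ of a finitary presheaf is finitary. Finitary sheaves are closed under finite limits and small colimits.
\item Let $X'\subseteq X$ be an open lying over an open $S'\subseteq S$. The subterminal sheaf $U_{X'}$ of objects lying over $X'$ is finitary, and $(X/S)_\fin/U_{X'}\simeq(X'/S')_\fin$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Finite covers of $\lim T_i$ by standard opens come from a finite stage, and so do refinements between them. Localization commutes with filtered colimits, and $\check H^0$ of such a cover is a finite limit. So the plus construction preserves finitary presheaves. The rest follows, as finitary presheaves are closed under finite limits and small colimits.

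(ii) The objects over $X'$ are those of $\Cris(X'/S')$, because a thickening is a homeomorphism. By quasi-compactness, $\lim T_i$ lies over $X'$ if and only if some $T_i$ does. Hence restriction and extension by the empty set both preserve finitary sheaves.
\end{proof}

If $(X/S)_\fin$ is a topos, evaluation at the spectra of local thickenings gives a conservative family of points, since these values are the Zariski stalks. Moreover, restriction to an admissible class $\cC$ commutes with sheafification, so it is the inverse image of a geometric morphism
\[ \pi:(X/S)_\cC\to(X/S)_\fin. \]

\subsection{Recognizing the classifying topos}

Let $X$ and $S$ be affine, and let $\Fin(\cM)$ be the category of functors $\cM\to\Set$ preserving filtered colimits. Thickenings are the points of the classifying topos $\Set[\TT^0]$. Taking stalks gives a functor
\[ \ev:\Set[\TT^0]\to\Fin(\cM) \]
(see \cite[Lemma 4.2.2]{H}), which preserves finite limits and colimits and sends the universal ring to $\cO$. Functors, subfunctors and natural transformations obtained by applying $\ev$ are called \emph{definable}. We can write $\TT^0$ with a single sort, using relation symbols for $J$, for the graphs of the $\gamma_n$, and for the set of lifts of each $r\in R$. So the subobjects of powers of the universal ring generate $\Set[\TT^0]$.

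\begin{proposition}\label{prop-recognition}
Assume the following.
\begin{enumerate}[label=(\alph*)]
\item $\Set[\TT^0]$ has enough points.
\item Every finitary subfunctor of $\cO^n$ is definable.
\item Every finitary functor is a quotient of a definable one.
\end{enumerate}
Then $\ev$ is an equivalence, and $(X/S)_\fin$ classifies $\TT_{X/S}$.
\end{proposition}

\begin{proof}
By (a), $\ev$ is conservative and faithful. Let $G\subseteq\ev(Y)$ be finitary. Cover $Y$ by subobjects of powers of the universal ring, apply (b) to the preimages of $G$, and take the union of the images. This shows that $G$ comes from a subobject of $Y$. In particular, the graph of a transformation $\ev(Y)\to\ev(Y')$ comes from a subobject of $Y\times Y'$, which is a graph by conservativity. So $\ev$ is full. Similarly, the kernel pair of a quotient of $\ev(Y)$ comes from an equivalence relation on $Y$. By (c), $\ev$ is essentially surjective.

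By Lemma \ref{lem-finitary}, $(X/S)_\fin$ is now a subtopos of $\Set[\TT^0]=\Fin(\cM)$. Since $\cO$ is a local ring in it, it is contained in the subtopos presented by $(\loc)$. For the other inclusion, we must show that every Zariski dense subobject $G\subseteq F$ in $\Fin(\cM)$ is dense for $(\loc)$. Let $F_n(A)$ be the set of tuples $(s,a_1,\dots,a_n,b_1,\dots,b_n)$ with $s\in F(A)$ and $\sum a_ib_i=1$ such that $s$ maps into $G(A[1/a_i])$ for all $i$. The functors $F_n$ are finitary and jointly surject onto $F$. The subfunctor of $F_n$ where some $a_i$ is invertible is dense for $(\loc)$, and it maps into $G$. So $G$ is dense for $(\loc)$.
\end{proof}

\section{Syntactic presentation of the finitary crystalline topos}\label{sec-main}

\subsection{Introduction}

In general, $\cM$ has too few compact objects for $\TT^0$ to be of presheaf type. We regain enough of them by choosing lifts of a possibly infinite family of generators of $R$. The main point is then that a section of a finitary functor depends on only finitely many of these choices.

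\subsection{Tame schemes}

\begin{definition}
A \emph{chart} of the $K$-algebra $R$ is a surjection $P\to R$ of $K$-algebras, where $P$ is a filtered colimit of \'etale algebras over a polynomial ring $K[x_e:e\in E]$ on an arbitrary set $E$. Let $\fk$ be its kernel. The chart is \emph{tame} if there are $f_1,\dots,f_l\in\fk$ such that every element of $\fk$ is nilpotent in $(P/(f_1,\dots,f_l))\otimes\QQ$.

We call $X/S$ \emph{tame} if $X$ is covered by affine opens $\Spec R$ lying over affine opens $\Spec K\subseteq S$ such that $R$ has a tame chart.
\end{definition}

Localizing a tame chart at an element gives a tame chart.

\begin{example}\label{ex-tame}
In each of the following cases $X/S$ is tame.
\begin{enumerate}
\item $X$ has no points of characteristic zero. Then a nonzero integer $n$ vanishes in $R$, and every chart is tame, with $f_1=n$.
\item Hutzler's hypotheses hold. Then $E$ can be taken finite and $\fk\otimes\QQ$ is finitely generated, since PD generators of an ideal generate it rationally.
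\item $S$ is locally noetherian and $X$ is locally essentially of finite type over it.
\item $S$ is the spectrum of a field of characteristic zero, and $X$ is locally of finite type over any extension field. Here we include a transcendence basis among the $x_e$.
\end{enumerate}
\end{example}

\subsection{Finite thickenings}\label{sec-finite}

Fix a chart $P\to R$, not yet assumed tame. Let $D$ be the PD envelope of $(P,\fk)$ over $K$. Its PD ideal is PD-generated by $\fk$, with quotient $R$ \cite[Tags 07H8, 07H9]{Stacks}.

Homomorphisms from \'etale algebras lift uniquely along nil ideals. This holds in any topos, since locally one only has to lift along a finitely generated, hence nilpotent, subideal. So for a model $A$ of $\TT^0$, a family $y=(y_e)$ of lifts of the $x_e$ is the same as a $K$-algebra homomorphism $P\to A$ lifting $\rho$, and the same as a PD homomorphism $D\to A$ over $K$ lifting $\rho$.

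Let $C$ be of the form \eqref{eq-fp}. For $A\in\cM$, let $h_C(A)$ be the set of PD homomorphisms $C\to A$ over $K$ whose restriction to $D$ lifts $\rho$. These are the tuples $(y,u,v)$ with $y$ as above, $u_i\in J$ and $r=0$.

An element of $D\langle u\rangle[v]$ is a polynomial in the $v_j$, in divided powers of the $u_i$, in elements of $P$, and in divided powers of elements of $\fk$. The elements of $P$ involved come from an \'etale algebra over $K[x_e:e\in E']$ for some finite $E'\subseteq E$. So its value at $(y,u,v)$ is a \emph{definable} function of $(y|_{E'},u,v)$. For every sufficiently large finite $E'$ we therefore have a definable functor
\[ H_{C,E'}(A)=\{\,((y_e)_{e\in E'},u,v)\mid y_e\text{ lifts }x_e,\ u_i\in J,\ r=0\,\}. \]
The projection $h_C\to H_{C,E'}$ is surjective, because the remaining lifts can be chosen freely.

We call $C$ a \emph{finite thickening} if its PD ideal is nil. It is then an object of $\cM$, and it represents $h_C$.

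\begin{lemma}\label{lem-approx}
If the chart is tame, every thickening is a filtered colimit of finite thickenings, and $\Set[\TT^0]$ has enough points.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-nil}, an algebra \eqref{eq-fp} in which all $u_i$ and $f_j$ are nilpotent is a finite thickening. Given $A\in\cM$, choose lifts of the $x_e$. Then $A$ is the filtered colimit of the algebras \eqref{eq-fp} mapping to it over $D$. Each such map kills a power of every $u_i$ and $f_j$, so the finite thickenings are cofinal.

Let $\TT_D$ be the theory of PD rings over $D$ with nil PD ideal. Without the nil axiom it is cartesian, and so of presheaf type. By \cite[Theorem 4.3.1]{H}, the nil axiom induces the topology in which a compact algebra $C$ is covered by the $C/\overline{(a^n)}$, $n\geq1$, for each $a$ in its PD ideal. Applying this to the $u_i$ and $f_j$ in turn, we cover $C$ by compact algebras which satisfy the axiom. So the topology is rigid, as in \cite[Proposition 5.7.3]{H}. Thus $\TT_D$ is of presheaf type, and its classifying topos has enough points.

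By Barr's theorem \cite[IX.9]{MM}, there is a surjection $\mathcal B\to\Set[\TT^0]$ from a topos in which all epimorphisms split. In $\mathcal B$ every $x_e$ has a global lift, so the pullback of the universal model underlies a model of $\TT_D$. A geometric sequent valid in all thickenings is provable in $\TT_D$. Hence it holds in $\mathcal B$, and hence in the universal model of $\TT^0$.
\end{proof}

\begin{lemma}\label{lem-support}
For a finite thickening $C$ and a finitary functor $F$, we have
\[ F(C)=\colim_{E'}\Hom(H_{C,E'},F). \]
\end{lemma}

\begin{proof}
Let $s\in F(C)$. Since $h_C\to H_{C,E'}$ is surjective, we only have to find a finite $E'$ such that any two morphisms $g,g':C\to A$ which agree on $u$, $v$ and the $x_e$, $e\in E'$, satisfy $g(s)=g'(s)$.

Fix a finite $E_0$ for which $H_{C,E_0}$ is defined. Consider functions $n:E\to\{1,2,\dots\}$ whose support $\{e\mid n(e)>1\}$ avoids $E_0$. A pair $g,g':C\to A$ is \emph{bounded by} $n$ if $g$ and $g'$ agree on $u$ and $v$, and $(g(x_e)-g'(x_e))^{n(e)}=0$ for all $e$. Call $n$ \emph{good} if $g(s)=g'(s)$ for all such pairs. A function below a good one is good. For finite $E'$, let $n^{E'}$ be $n$ with its values on $E'$ changed to $1$, and let $n_{E'}$ be $n$ with its values outside $E'$ changed to $1$. We make two observations.

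First, for every $n$, some $n^{E'}$ is good. Indeed,
\[ C_n=C\langle\xi_e:e\in E\rangle/\overline{(\xi_e^{n(e)})} \]
is a thickening by Lemma \ref{lem-nil}. It carries the universal pair bounded by $n$, given by $x_e\mapsto x_e$ and $x_e\mapsto x_e+\xi_e$. The filtered colimit of the $C_{n^{E'}}$ is $C$, where both morphisms become the identity. As $F$ is finitary, the two images of $s$ agree at some stage.

Second, if $n^{E'}$ and $n_{E'}$ are good, then $n$ is good. Indeed, for a pair bounded by $n$, we can pass from $g$ to $g'$ by changing first the lifts indexed by $E'$ and then the others.

Suppose that every finite set is avoided by the support of some function which is not good. By the two observations, this function can be taken to have finite support. So there are functions $n_1,n_2,\dots$, none of them good, with pairwise disjoint finite supports. Let $n$ be their pointwise maximum. Some $n^{E'}$ is good, but it lies above all but finitely many $n_i$. This is a contradiction.

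Hence there is a finite $E'\supseteq E_0$ such that every function with support outside $E'$ is good. Any pair agreeing on $u$, $v$ and the $x_e$, $e\in E'$, is bounded by such a function, because the differences $g(x_e)-g'(x_e)$ lie in a nil ideal.
\end{proof}

\subsection{The affine case}

\begin{theorem}\label{thm-affine}
If $R$ has a tame chart over $K$, then $(\Spec R/\Spec K)_\fin$ classifies $\TT^0+(\loc)$.
\end{theorem}

\begin{proof}
We check the conditions of Proposition \ref{prop-recognition}. Lemma \ref{lem-approx} gives (a). It also shows that every element of a finitary functor $F$ comes from some $s\in F(C)$ with $C$ a finite thickening. These pairs $(C,s)$ form a set up to isomorphism. By Lemma \ref{lem-support}, $F$ is a quotient of a sum of functors $H_{C,E'}$, which is (c).

For (b), let $F\subseteq\cO^n$. Then $s$ is a tuple of elements of $C$, so for large $E'$ it gives a definable transformation $H_{C,E'}\to\cO^n$. Its image is the image of $s:h_C\to\cO^n$. Thus $F$ is a union of definable subfunctors, and is definable.
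\end{proof}

\subsection{The non-affine case}

\begin{lemma}\label{lem-glue}
Let $X$ be covered by affine opens $X_i$ lying over affine opens $S_i\subseteq S$. If each $(X_i/S_i)_\fin$ classifies $\TT_{X_i/S_i}$, then $(X/S)_\fin$ classifies $\TT_{X/S}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-finitary}, $(X/S)_\fin$ inherits the exactness conditions of Giraud's theorem from the category of all sheaves. The $U_{X_i}$ cover its terminal object, and the slices over them are toposes. Their generators together generate $(X/S)_\fin$, so it is a topos. The structure sheaf is a model of $\TT_{X/S}$ which interprets $p_{X_i}$ as $U_{X_i}$. Now \cite[Corollary 3.5.3]{H} states that, if a theory proves $\bigvee\phi_i$, a model is universal as soon as its restriction to each open subtopos defined by $\phi_i$ is universal for the theory with $\phi_i$ added. We apply this with $\phi_i=p_{X_i}$.
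\end{proof}

\begin{theorem}\label{thm-main}
Let $S$ be a PD scheme and $X$ a scheme over $S_0$. If $X$ has no points of characteristic zero, or more generally if $X/S$ is tame, then $(X/S)_\fin$ is a topos which classifies $\TT_{X/S}$, with the structure sheaf as universal model.
\end{theorem}

\begin{proof}
Combine Example \ref{ex-tame} (i), Theorem \ref{thm-affine} and Lemma \ref{lem-glue}.
\end{proof}

\subsection{Cohomology}

We now check that the classifying topos computes crystalline cohomology. The argument is modelled on the comparison of \'etale and pro-\'etale cohomology in \cite[Section 5.1]{BS}.

\begin{theorem}\label{thm-cohomology}
Let $X$ have no points of characteristic zero. Let $\kappa$ be an infinite cardinal bounding the sizes of the rings $K$ and $R$ in some affine cover, and let $\cC$ consist of the PD thickenings that are locally spectra of rings of size at most $\kappa$. Then $G\to R\pi_*\pi^*G$ is an isomorphism for every finitary abelian sheaf $G$. In particular,
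\[ H^q((X/S)_\fin,G)=H^q((X/S)_\cC,G). \]
\end{theorem}

\begin{proof}
We may assume that $X$ and $S$ are affine, and take a polynomial chart with $|E|\leq\kappa$. As $\pi^*$ is exact, we may assume that $G$ is injective. The sheaves $aH$ with $H=H_{C,E_0}$ generate $(X/S)_\fin$. So it suffices to show that $R\Gamma(\pi^*aH,\pi^*G)$ is $\Hom(H,G)$, placed in degree zero.

First, $G$ has no higher cohomology on $\Spec C$, for any finite thickening $C$. Standard opens of $\Spec C$ are again spectra of finite thickenings. So by Cartan's criterion \cite[Tag 01EW]{Stacks}, it suffices to consider the \v Cech complex of a cover by standard opens $\Spec C[1/a_i]$. By Lemma \ref{lem-support}, this is the filtered colimit of the \v Cech complexes for the covers of $aH_{C,E'}$ by the loci where $a_i$ is invertible. These are exact in positive degrees, since $G$ is injective.

Next consider the cover $h_C\to H$. Its $(k+1)$-fold fibre power is represented by an algebra $C^{(k)}$ of the form \eqref{eq-fp}, for the chart with $k+1$ copies of each variable outside $E_0$. We have $C\otimes\QQ=0$, and therefore $C^{(k)}\otimes\QQ=0$. So $C^{(k)}$ is a finite thickening by Lemma \ref{lem-nil}. By the first step, $R\Gamma(\pi^*aH,\pi^*G)$ is computed by the complex $G(C^{(\bullet)})$. By Lemma \ref{lem-support}, this is the filtered colimit of the \v Cech complexes for the covers $H_{C,E'}\to H$. Each of these is a resolution of $\Hom(H,G)$.
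\end{proof}

\section{Sites of PD thickenings}\label{sec-sites}

\subsection{Introduction}

Throughout this section $X/S$ is tame. We ask whether $\TT_{X/S}$ is also classified by one of the toposes $(X/S)_\cC$. It turns out that there is a canonical candidate for $\cC$, and that its success is governed by differentials and by the Frobenius.

\subsection{A criterion}

Let $\cC_\fin$ be the class of PD thickenings $T$ whose representable sheaf $h_T$ is finitary. For affine $T$ lying over affine opens of $X$ and $S$, this says that the corresponding object of $\cM$ is compact. The class is closed under open subschemes, by quasi-compactness as in Lemma \ref{lem-finitary}. By Lemma \ref{lem-approx}, compact thickenings are retracts of finite ones. So $\cC_\fin$ is admissible.

\begin{theorem}\label{thm-criterion}
The following are equivalent.
\begin{enumerate}
\item $(X/S)_\cC$ classifies $\TT_{X/S}$ for some admissible class $\cC$.
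\item Restriction is an equivalence $(X/S)_\fin\simeq(X/S)_{\cC_\fin}$.
\item Every object of $\Cris(X/S)$ locally admits a morphism to a member of $\cC_\fin$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm-main} shows that (ii) implies (i).

Assume (i). Since $\pi^*$ sends one universal model to the other, it is an equivalence. Let $T=\Spec C\in\cC$ lie over affine opens of $X$ and $S$. Choose a finitary sheaf $F$ with $F|_\cC\cong h_T|_\cC$; it lies over the same opens. The identity of $T$ gives a section of $F$, and so a morphism $h_T\to F$. As $\pi^*$ is fully faithful, $\Hom(F,\cO)=C$, and likewise for $\cJ$ and $\cO/\cJ$. So evaluation at a section $s\in F(\Spec A)$ is a morphism of thickenings $C\to A$. This defines a retraction $F\to h_T$, and hence $h_T$ is finitary. These $h_T$ cover the terminal object after applying $\pi^*$, so they cover it in $(X/S)_\fin$. This is (iii).

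Assume (iii). Let $A$ be a thickening with a morphism from a compact thickening $C$. Then $A$ is a filtered colimit of algebras $C\langle u\rangle[v]/\overline{(r)}$ with nilpotent $u_i$. These are thickenings by Lemma \ref{lem-nil}. They are compact, because the functors they represent are cut out by finitely many equations in products of $h_C$, $\cJ$ and $\cO$. So every section of a finitary sheaf locally comes from a member of $\cC_\fin$, that is, the $h_T$ with $T\in\cC_\fin$ generate $(X/S)_\fin$. A family of morphisms between them is jointly epimorphic exactly when it generates a Zariski covering sieve. Now (ii) follows from the comparison lemma \cite[Appendix, Section 4]{MM}.
\end{proof}

When these conditions hold, we say that $X/S$ \emph{admits a site}. By (iii), this property is local on $X$.

\begin{proposition}\label{prop-lifts}
Let a prime $p$ be locally nilpotent on $X$. Then $X/S$ admits a site if and only if, for every $m\geq1$, $X$ is covered by affine opens $\Spec R$ over affine opens of $S$ with the following property. There are $x_1,\dots,x_d\in R$ such that every element of $R$ has a lift which is natural in thickenings $A$ with $p^mA=0$ equipped with lifts of $x_1,\dots,x_d$.
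\end{proposition}

\begin{proof}
For any chart, $C=D/\overline{(p^m)}$ is a finite thickening by Lemma \ref{lem-nil}. The set $H_{C,E'}(A)$ consists of the families of lifts of the $x_e$, $e\in E'$, if $p^mA=0$, and is empty otherwise.

Suppose that natural lifts exist. Take a polynomial chart whose variables include $x_1,\dots,x_d$, indexed by $E'$. The natural lifts of the other variables give a section of $h_C\to H_{C,E'}$. Idempotents split in $\cM$, so $H_{C,E'}$ is representable, necessarily by a compact thickening. This maps to every thickening killed by $p^m$. Since $p$ is locally nilpotent on every object of $\Cris(X/S)$, condition (iii) of Theorem \ref{thm-criterion} holds.

Conversely, assume that condition. The spaces $\Spec C$ and $\Spec R$ agree. So after localizing $R$, $P$ and $C$ near a given point, there is a morphism $C'\to C$ from a compact thickening. By Lemma \ref{lem-support}, $h_C\to h_{C'}$ factors through some $H_{C,E'}$. A lift of $r\in R$ in $C'$ then gives a natural lift of $r$.
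\end{proof}

\subsection{Differentials and Frobenius}

A morphism of $\FF_p$-schemes is \emph{$F$-finite} if its relative Frobenius is finite. For $K\to R$, this means that $R$ is generated as a $K$-algebra by its $p$-th powers and finitely many further elements. An $\FF_p$-scheme is $F$-finite if it is so over $\FF_p$. The next lemma goes back to Fogarty \cite{Fogarty}; we include a proof.

\begin{lemma}\label{lem-fogarty}
A noetherian $\FF_p$-algebra $R$ with $\Omega_{R/\FF_p}$ finitely generated is $F$-finite.
\end{lemma}

\begin{proof}
Let $dx_1,\dots,dx_d$ generate $\Omega_{R/\FF_p}$. The subring $B=R^p[x_1,\dots,x_d]$ is noetherian, and $\Omega_{R/B}=0$. Suppose that $Q=R/B$ is nonzero. Localizing at a minimal prime $\fn$ of its support, we may assume that $(B,\fn)$ is local and that $Q$ is $\fn$-power torsion.

The algebra $R/\fn R$ is artinian local, has no differentials over $B/\fn$, and has its $p$-th powers in $B/\fn$. So its residue field is $B/\fn$, and then its maximal ideal is zero. Thus $Q=\fn Q$, and the map of $\fn$-adic completions $\widehat B\to\widehat R$ is surjective. Its kernel $I$ is nilpotent, because $\widehat B$ is noetherian and its Frobenius factors through $\widehat R$.

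The ideal $\Delta=\ker(R\otimes_BR\to R)\cong Q\otimes_BR$ is $\fn$-power torsion and satisfies $\Delta=\fn\Delta$. So $\Delta^2=0$, and $\Delta=\Omega_{R/B}=0$. Hence $Q/IQ=Q\otimes_BR=0$, which gives $Q=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-differentials}
Let $X/S$ be tame.
\begin{enumerate}
\item If $X/S$ admits a site, then $\Omega_{X/S}$ is of finite type.
\item If $\Omega_{X/S}$ is of finite type and $X\otimes\FF_p\to S\otimes\FF_p$ is $F$-finite for all primes $p$, then $X/S$ admits a site.
\item If $X$ is locally noetherian and all $S\otimes\FF_p$ are $F$-finite, then $X/S$ admits a site if and only if $\Omega_{X/S}$ is coherent.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X=\Spec R$ and $S=\Spec K$, with a tame chart.

(i) After localizing, there is a morphism $g$ from a compact thickening $C$ to the trivial thickening $R$. It is surjective, since it respects $\rho$. For an $R$-module $V$, the square-zero extension $R\oplus V$ is a thickening, with $\gamma_n=0$ on $V$ for $n\geq2$. Let $V$ range over the finitely generated submodules of $\Omega=\Omega_{R/K}$. The two morphisms $R\to R\oplus\Omega/V$ given by $r\mapsto(r,0)$ and $r\mapsto(r,dr)$ agree in the colimit. By compactness, their composites with $g$ agree for some $V$. So $V=\Omega$.

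(ii) Suppose first that $R\otimes\QQ=0$. After localizing, some prime $p$ is nilpotent in $R$. By $F$-finiteness and iteration, there are $x_1,\dots,x_d$ such that, for each $m$, the $K$-algebra $R/p$ is generated by them and by $p^m$-th powers. The same then holds for $R$. Let $A$ be a thickening with $p^mA=0$. If $a-b\in J$, then $(a-b)^p=p!\,\gamma_p(a-b)$ gives $a^p\equiv b^p$ modulo $p$, and hence $a^{p^m}=b^{p^m}$. So $p^m$-th powers have natural lifts, and Proposition \ref{prop-lifts} applies.

Otherwise $R$ has a residue field $L$ of characteristic zero. The module $\Omega_{P/K}$ is free on the $dx_e$, and all but finitely many of the dual derivations $\partial_e$ kill $f_1,\dots,f_l$. In a $\QQ$-algebra, a derivation preserving an ideal preserves its radical. So these $\partial_e$ send $\fk$ to zero in $L$ and induce derivations $R\to L$. The corresponding $dx_e$ are therefore linearly independent in $\Omega_{R/K}\otimes L$, and $E$ must be finite. But then $h_C=H_{C,E}$ is finitary for every finite thickening $C$. By Lemma \ref{lem-approx}, condition (iii) of Theorem \ref{thm-criterion} holds.

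(iii) If $\Omega_{R/K}$ is finitely generated and $K/p$ is $F$-finite, then $\Omega_{(R/p)/\FF_p}$ is finitely generated. Apply Lemma \ref{lem-fogarty}, (i) and (ii).
\end{proof}

Under Hutzler's hypotheses (ii) applies, and the compact thickenings are those of finite PD presentation \cite[Proposition 5.7.3]{H}. So $(X/S)_\fin$ is his topos, and we recover his theorem. Part (ii) extends it, for example, to all perfect schemes and to $\Spec\FF_p[[t]]$ over $\FF_p$. On the other hand, $\Spec\FF_p[x_0,x_1,\dots]$ over $\FF_p$ and $\Spec\mathbb C$ over $\QQ$ satisfy Theorem \ref{thm-main} but admit no site.

\section{Obstructions in characteristic zero}\label{sec-limits}

\subsection{Introduction}

If infinitely many elements are required to be nilpotent, a model in $\Set$ determines a function recording their exponents. In a general topos, each exponent is only known locally. In nonzero characteristic, divided powers bound all exponents at once, but in characteristic zero the difference can be detected.

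\subsection{A counterexample}

\begin{theorem}\label{thm-bases}
For a PD scheme $S$, the following are equivalent.
\begin{enumerate}
\item $S_0$ has no points of characteristic zero.
\item $(X/S)_\fin$ classifies $\TT_{X/S}$ for every scheme $X$ over $S_0$.
\item $\Set[\TT_{X/S}]$ has enough points for every scheme $X$ over $S_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm-main} shows that (i) implies (ii), and (ii) implies (iii) by taking stalks. Suppose that $S_0$ has a residue field $k$ of characteristic zero. Let $E$ be uncountable, and let $X$ be the spectrum of
\[ R=k[x_e:e\in E]/(x_e^2). \]
Consider the closed geometric formula
\[ \theta=\bigvee_{n\geq1}\ \bigvee_{\substack{E'\subseteq E\\|E'|=n}}\ \bigwedge_{e\in E'}\exists a.\ (a\text{ lifts }x_e\ \land\ a^n=0). \]
In a model in $\Set$, each $x_e$ has a lift, which is nilpotent. As $E$ is uncountable, infinitely many of these lifts share an exponent. So $\theta$ holds at every point of $\Set[\TT_{X/S}]$.

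Now take the topos of double negation sheaves on the poset of finite partial injections $E\to\{2,3,\dots\}$. It is nontrivial and contains an injection $\nu$ between the corresponding constant sheaves. In this topos,
\[ A=k[y_e:e\in E]/(y_e^{\nu(e)}),\qquad J=(y_e^2:e\in E) \]
is a model of $\TT_{X/S}$, with the unique divided powers and $A/J=R$. Any lift $a$ of $x_e$ maps to a unit multiple of $y_e$ in $k[y_e]/(y_e^{\nu(e)})$. So $a^n=0$ implies $\nu(e)\leq n$, which holds for at most $n-1$ indices. Thus $\theta$ is false in this model. It is therefore not provable, and (iii) fails.
\end{proof}

Every topos $(X/S)_\cC$ has enough points, given by Zariski stalks. So for this $X$, no big crystalline topos is equivalent to $\Set[\TT_{X/S}]$, whichever model one proposes as universal.

\subsection{The countable case}

It is natural to hope that countability rules out such examples. To decide this, we need two results from set theory.

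For $m\in\NN^\NN$, let $I_m=\{(i,j)\mid j\leq m(i)\}$. Marde\v si\'c and Prasolov \cite{MP} showed that under the continuum hypothesis there are functions $\varphi_m:I_m\to\ZZ$ with the following properties. Any two of them agree at all but finitely many points of their common domain, but no function $\NN^2\to\ZZ$ agrees in this sense with all of them.

Let $\Lambda$ be the set of strictly increasing functions $\NN\to\NN$. Write $m\leq^km'$ if $m(i)\leq m'(i)$ for all $i\geq k$, and $m\leq^*m'$ if this holds for some $k$. The partition hypothesis $\PH$ of Bannister, Bergfalk, Moore and Todorcevic \cite{BBMT} says that for every $c:\Lambda^2\to\NN$ there are $\Phi_1:\Lambda\to\Lambda$, $\Phi_2:\Lambda^2\to\Lambda$ and $l\in\NN$ such that, for all $m_1,m_2$ and $i=1,2$,
\[ m_i\leq^*\Phi_1(m_i)\leq^*\Phi_2(m_1,m_2),\qquad c(\Phi_1(m_i),\Phi_2(m_1,m_2))=l. \]
It is consistent relative to a weakly compact cardinal \cite[Theorem 6.1]{BBMT}. Our use of it follows their application to derived limits, and so does our use of the next standard fact.

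\begin{lemma}\label{lem-diagonal}
Let $\Lambda=\bigcup_k\Lambda_k$, where each $\Lambda_k$ is downward closed for $\leq^k$. Then $\Lambda_k=\Lambda$ for some $k$.
\end{lemma}

\begin{proof}
Otherwise choose $m_k\notin\Lambda_k$, and $m\in\Lambda$ with $m(i)\geq\max_{k\leq i}m_k(i)$. Then $m_k\leq^km$, so $m$ lies in no $\Lambda_k$.
\end{proof}

\begin{theorem}\label{thm-countable}
\leavevmode
\begin{enumerate}
\item Assume $\PH$. If $X$ is covered by affine opens $\Spec R$ over affine opens $\Spec K\subseteq S$ with $K$ and $R$ countable, then $(X/S)_\fin$ classifies $\TT_{X/S}$.
\item Assume the continuum hypothesis. Let $S=\Spec\QQ[x_0,x_1,\dots]$, with zero PD ideal, and let $X=\Spec\QQ$ be the origin. Then $(X/S)_\fin$ does not classify $\TT_{X/S}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem-glue}, it suffices to check the conditions of Proposition \ref{prop-recognition} in the affine case. The theory $\TT^0$ is countable, and classifying toposes of countable geometric theories have enough points \cite[Theorem 6.2.4]{MR}. This is (a).

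Take a polynomial chart with $E=\NN$, and enumerate $\fk=\{f_0,f_1,\dots\}$. As in Lemma \ref{lem-approx}, every thickening is a filtered colimit of thickenings
\[ C_\infty=C/\overline{(f_i^{b(i)}:i\in\NN)}, \]
where $C$ is of the form \eqref{eq-fp} with nilpotent $u_i$, and the $b(i)$ are positive integers. Fix $C$ and $b$. For $m\in\Lambda$ and $k\in\NN$, define the thickening
\[ C_{m,k}=C/\overline{(f_i^{b(i)}\ (i<k),\ \ f_i^{b(i)+m(i)}\ (i\geq k))}. \]
Then $\colim_kC_{m,k}=C_\infty$, and there is a quotient map $C_{m',k}\to C_{m,k}$ when $m\leq^km'$. The directed union $Z_k=\bigcup_m\Hom(C_{m,k},-)$ is the subfunctor of $h_C$ on which $f_i^{b(i)}=0$ for $i<k$. For large $E'$, it surjects onto the definable subfunctor $H_{k,E'}\subseteq H_{C,E'}$ given by the same equations.

For (b), let $G\subseteq\cO^n$ be finitary, and lift $s\in G(C_\infty)$ to $t\in C^n$. For each $m$ there is a $k$ with $t\in G(C_{m,k})$. By Lemma \ref{lem-diagonal}, one $k$ works for all $m$. For large $E'$, the tuple $t$ then gives a definable transformation $H_{k,E'}\to\cO^n$ whose image contains $s$ and lies in $G$. So $G$ is a union of definable subfunctors.

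For (c), let $F$ be finitary and $s\in F(C_\infty)$. For each $m$, choose a preimage $s_m\in F(C_{m,k(m)})$. For $m\leq^*m'$, choose an integer $c=c(m,m')\geq k(m),k(m')$ such that $m\leq^cm'$ and such that $s_m$ and $s_{m'}$ have the same image in $F(C_{m,c})$. Define $c$ arbitrarily on other pairs, and let $\Phi_1$, $\Phi_2$ and $l$ be given by $\PH$. By Lemma \ref{lem-diagonal}, there is a $k\geq l$ such that every $m$ satisfies $m\leq^k\Phi_1(m_1)$ for some $m_1$. The image of $s_{\Phi_1(m_1)}$ in $F(C_{m,k})$ does not depend on $m_1$: for two choices $m_1$ and $m_2$, both images equal that of $s_{\Phi_2(m_1,m_2)}$. These images are thus compatible as $m$ varies. They define a transformation $\alpha:Z_k\to F$ whose image contains $s$.

For $j\geq k$, consider pairs $g,g':C_{m,j}\to A$ which agree on $u$, $v$ and the $x_e$ with $e<j$, and which satisfy $(g(x_e)-g'(x_e))^{m(e)+1}=0$ for all $e$. Let $\Lambda_j$ be the set of $m$ such that $\alpha(g)=\alpha(g')$ for all these pairs. As in Lemma \ref{lem-support}, the universal such pair lives on a quotient of $C_{m,j}\langle\xi_e:e\geq j\rangle$. The colimit of these thickenings over $j$ is $C_\infty$, where the two morphisms agree. So the $\Lambda_j$ cover $\Lambda$, and by Lemma \ref{lem-diagonal} one of them is $\Lambda$. For this $j$ and large $E'$, the restriction of $\alpha$ to $Z_j$ factors through $H_{j,E'}$. Its image still contains $s$, which proves (c).

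(ii) For a thickening $A$, let $I_A=\{(i,j)\mid x_i^j\neq0\text{ in }A\}$. This set is contained in some $I_m$. Let $F(A)$ be the set of functions $I_A\to\ZZ$ which agree with $\varphi_m$ at all but finitely many points; it does not depend on $m$. Restriction makes $F$ a functor. It is a torsor under the finitary functor $A\mapsto\bigoplus_{I_A}\ZZ$, so it is finitary. The sheaf $aF$ has the same values as $F$ on the local thickenings
\[ A_m=\QQ[x_0,x_1,\dots]/(x_i^{m(i)+1}),\qquad m\in\NN^\NN. \]

Suppose that $(X/S)_\fin$ classifies $\TT_{X/S}$. Then $aF$ is covered by subsheaves of powers of $\cO$ defined by existentially quantified finite conjunctions of atomic formulas. Since $F(\QQ)\neq\varnothing$, there is such a subsheaf $Y$ with a morphism $Y\to aF$ and a tuple $t\in Y(\QQ)$. The formula defining $Y$ involves only the $x_i$ with $i<k$, for some $k$. So $t\in Y(A_m)$ whenever $m$ vanishes below $k$.

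The images of $t$ in these $F(A_m)$ are compatible under restriction. They glue to one function, which we extend by zero to $\NN^2$. This function agrees with $\varphi_m$ at all but finitely many points whenever $m$ vanishes below $k$. Changing $m$ below $k$ changes $I_m$ by a finite set, so the same is true for every $m$. This contradicts the choice of the $\varphi_m$.
\end{proof}

Thus, if a weakly compact cardinal is consistent, ZFC does not decide whether the conclusion of Theorem \ref{thm-main} holds for the origin in $\Spec\QQ[x_0,x_1,\dots]$.

\end{document}
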